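\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{List Decodable Stochastic Optimization with Optimal Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Most learning algorithms consult their data many times, and each question depends on the earlier answers. When only an $\alpha\le 1/2$ fraction of the data is genuine, a question can have $1/\alpha$ plausible answers, so $T$ questions appear to leave $(1/\alpha)^T$ outcomes. We show that $O(1/\alpha)$ outcomes suffice for every $T$, with the accuracy that is optimal for a single question. This settles the list decodable stochastic convex optimization problem of Charikar, Steinhardt and Valiant, for which short lists were known only for strongly convex or specially structured losses. If the genuine gradients have spectral spread $S$ on a domain of radius $r$, we efficiently find $\lfloor 1/((1-\eps)\alpha)\rfloor$ points, one of which has excess risk $O(Sr/\sqrt{\eps\alpha})$, and we give matching lower bounds. The same theorem finds approximate stationary points of nonconvex objectives against a Byzantine majority, improves list decodable regression from batches, and makes every statistical query algorithm list decodable from batches of optimal size. We use the estimator and outer loop of Cherapanamjeri, Mohanty and Yau in passing from one mean estimation problem to an arbitrary adaptive sequence of them.
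\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Training a model usually means minimizing an average of losses, one for each source of data. Some sources may be faulty or hostile. As long as a large majority are honest, there is a general remedy: replace the average gradient by a robust estimate of the mean, and optimize as usual \cite{Sever,PSBR20}. This paper looks for an equally general remedy when the honest sources are a minority.

We work in the model of Charikar, Steinhardt and Valiant \cite{CSV17}. There are $n$ losses $f_1,\dots,f_n$ on a compact convex set $\cH\subset\R^d$ that lies in a ball of radius $r$. We want the minimizer $w^*$ of an unknown objective $F$. An unknown set $I\subseteq[n]$ of $N=\alpha n$ \emph{inliers} satisfies
\begin{equation}\label{eq:S}
\frac1N\sum_{i\in I}\big(\nabla f_i(w)-\nabla F(w)\big)\big(\nabla f_i(w)-\nabla F(w)\big)^\top\preceq S^2\,\Id\qquad\text{for all }w\in\cH ,
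\end{equation}
and the other losses are arbitrary. The outliers can imitate $1/\alpha-1$ other objectives, so the algorithm may return a list, which should contain one good point. This is list decodable learning \cite{BBV08,CSV17}. Mean estimation is the special case $f_i(w)=\frac12\|w-x_i\|^2$.

The central question of \cite{CSV17} is which learning problems admit an efficiently computable list of about $1/\alpha$, or even $\poly(1/\alpha)$, answers. When the individual losses are $\kappa$-strongly convex, they find $\lfloor\frac1{(1-\eps)\alpha}\rfloor$ points, one within $O\big(\frac S\kappa\sqrt{\log(2/\alpha)/(\eps\alpha)}\big)$ of $w^*$. For general convex losses they obtain only an \emph{ellipsoid} that contains a point of excess risk $O(Sr/\sqrt\alpha)$. They can search this ellipsoid for losses of the form $\phi(\ip{w}{x_i})$ with $\phi$ Lipschitz. Mean estimation has since been understood very well. To our knowledge the general convex problem has remained open.

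\subsection{Results}

Our first result solves this problem. It needs neither strong convexity nor smoothness, and the individual losses need not be convex.

\begin{theorem}\label{thm:convex}
Let $\alpha,\eps\in(0,\frac12]$, let $F$ be convex with $\|\nabla F\|\le G$ on $\cH$, and assume \eqref{eq:S}. There is an algorithm that, given $\alpha,\eps,S,G,r,\delta$, outputs at most $\lfloor\frac1{(1-\eps)\alpha}\rfloor$ points of $\cH$. With probability $1-\delta$, one of them, $\hat w$, satisfies
\[
F(\hat w)-F(w^*)\le O\Big(\frac{Sr}{\sqrt{\eps\alpha}}\Big).
\]
If $F$ is $\kappa$-strongly convex for a given $\kappa$, it can instead guarantee $\|\hat w-w^*\|\le O\big(\frac{S}{\kappa\sqrt{\eps\alpha}}\big)$. It uses $\poly(n,d,G/S,\log\frac1\delta)$ operations, gradient evaluations and projections onto $\cH$.

In place of \eqref{eq:S}, it suffices that $n\ge\tO(d/(\eps\alpha^2))$ and that the inliers are i.i.d.\ with $\E\nabla f_i(w)=\nabla F(w)$ and $\Cov(\nabla f_i(w))\preceq S^2\,\Id$ at each fixed $w$.
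\end{theorem}

Under \eqref{eq:S}, both error bounds are optimal up to constants, including their dependence on $\eps$ (Theorem~\ref{thm:lower}). In the strongly convex case we remove the logarithm from the bound of \cite{CSV17}, and we assume strong convexity only of $F$.

Theorem~\ref{thm:convex} follows from a statement that does not mention optimization. A \emph{query} consists of a vector $x_i\in\R^d$ from each source and a known scale $s>0$. It has an unknown \emph{target} $\mu\in\R^d$. A \emph{procedure} is a deterministic algorithm that issues at most $T$ queries, each determined by the answers to the earlier ones, and then produces an output. The outliers may choose their vectors adaptively. A history of answers $\nu_1,\nu_2,\dots$ is \emph{$\Delta$-accurate} if $\|\nu_t-\mu_t\|\le\Delta s_t$ for every $t$. A \emph{run} is a complete history.

\begin{theorem}\label{thm:adaptive}
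Let $\alpha,\eps\in(0,\frac12]$ and $\Delta=C_0/\sqrt{\eps\alpha}$, where $C_0$ is a large absolute constant. Suppose that every query that a procedure issues after a $\Delta$-accurate history satisfies
\begin{equation}\label{eq:moment}
\frac1N\sum_{i\in I}(x_i-\mu)(x_i-\mu)^\top\preceq s^2\,\Id .
\end{equation}
Then with polynomial overhead we can compute at most $\lfloor\frac1{(1-\eps)\alpha}\rfloor$ runs, one of which is $\Delta$-accurate with probability $1-\delta$.

Except for a final pruning step, the algorithm is online. It maintains at most $16/\alpha$ copies of the procedure, never revises an answer, and spends time $\tO(nd\,\poly(1/\alpha))$ per round. With probability $1-\delta$, at all times some copy has an $O(1/\sqrt\alpha)$-accurate history.
\end{theorem}

Neither the list size nor the error depends on $T$ or $d$.

\paragraph{Byzantine and Semi-Verified Learning.}
The online statement lets a server train $16/\alpha$ models while a $1-\alpha$ fraction of its workers send arbitrary messages. For a smooth nonconvex objective, one model reaches $\|\nabla F\|\le O(S/\sqrt\alpha)$, which is optimal (Corollary~\ref{cor:nonconvex}). For arbitrary convex losses, one trusted sample selects a single model of expected excess risk $O(Sr/\sqrt\alpha)$ (Corollary~\ref{cor:verified}).

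\paragraph{Learning from Batches.}
Suppose each source supplies a batch of samples. Every statistical query algorithm of tolerance $\tau$ can then be list decoded, with list size $2/\alpha$, from batches of size $O(\log(2/\alpha)/\tau^2)$. This batch size is independent of the number of queries, and it is optimal (Theorems~\ref{thm:sq} and~\ref{thm:sqlower}). One can view this as a list decoding counterpart of Kearns' theorem that statistical query algorithms tolerate classification noise \cite{Kea98}. For linear regression we improve the list size, error, batch size and number of batches in \cite{DJKS23} (Theorem~\ref{thm:regression}).

\subsection{Related Work}

\paragraph{List Decodable Mean Estimation.}
The optimal error under bounded covariance is $\Theta(s/\sqrt\alpha)$; the lower bound is from \cite{DKS18}. Cherapanamjeri, Mohanty and Yau \cite{CMY20} attain it in nearly linear time by descending a Ky Fan norm cost. Their key observation is that a failed descent step exposes a part of the data that is safe to remove. Our analysis has a similar win-win and accounting, and we take from them their outer loop that subtracts weights from a budget. We also use their estimator as a subroutine. A faster estimator appears in \cite{DKKLT21}.

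\paragraph{Multifilters.}
Splitting the data into two overlapping halfspaces, and bounding the number of pieces by a potential function, is the multifilter technique of \cite{DKS18,DKK20,DKKLT22}. Those algorithms split until the variance is small. Under bounded covariance their error exceeds the optimum by a logarithmic factor. Our splits have the same shape, but a different trigger and different cut points. Testing candidates along the lines that join them also goes back to \cite{DKS18}.

\paragraph{Iterative List Decoding.}
The closest work is by Das, Jain, Kong and Sen \cite{DJKS23}, who apply the multifilter to batch gradients in linear regression. They inherit its logarithmic loss and output $4/\alpha^2$ vectors. The algorithm of \cite{DKKLP25} alternates list decoding with a pruning test specific to regression. It handles smaller batches than ours, assuming certifiably bounded higher moments. The authors of \cite{DKPT23} point out the exponential growth of the list in gradient methods, and avoid it when the corruption is additive noise independent of the data and the query point. For Byzantine majorities, \cite{LiD24} maintains a list of models by voting, and \cite{Byz23} uses an auxiliary clean dataset during training.

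\paragraph{Sample Complexity.}
Under \eqref{eq:S} we need no lower bound on $n$. For sub-Gaussian Lipschitz gradients, \eqref{eq:S} holds once $n\ge\tO(d/\alpha)$ \cite{CSV17}. With only a pointwise covariance bound we use $\tO(d/\alpha^2)$ samples for constant $\eps$. We do not know whether this extra factor of $1/\alpha$ is needed.

\paragraph{Notation.}
Throughout, $\alpha\in(0,\frac12]$, $N=|I|=\alpha n$, and $\|\cdot\|$ is the Euclidean norm. For a nonsmooth convex function, $\nabla$ denotes a fixed choice of subgradient. For $u\in\R^n$ and $B\subseteq[n]$ we write $u(B)=\sum_{i\in B}u_i$. The notation $\tO$ hides polylogarithmic factors in all parameters, including $1/\delta$.

\paragraph{Organization.}
Section~\ref{sec:tech} explains the ideas, and Section~\ref{sec:prelim} collects the results we cite. Section~\ref{sec:alg} proves Theorem~\ref{thm:adaptive}. Sections~\ref{sec:opt} and~\ref{sec:batch} apply it to optimization and to batches, and Section~\ref{sec:lower} gives the lower bounds. Two supporting lemmas are proved in Appendix~\ref{sec:support}.

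\section{Techniques}\label{sec:tech}

This section is informal, and all scales in it equal $1$.

\paragraph{Inefficient Algorithm:}
At every step of gradient descent, list decode the mean of the gradients, and follow each of the $O(1/\alpha)$ candidates. One branch is accurate throughout, but there are exponentially many branches. One might instead fix a random source and always follow the candidate nearest to its gradient. This fails because \eqref{eq:S} controls only an average. Over a long run, every inlier may be far off in some round.

\paragraph{Sanitizing Across Rounds:}
Borrowing a term from \cite{CMY20}, call the removal of a set of sources \emph{sanitizing} if at most an $\alpha/2$ fraction of them are inliers. There are only $n$ sources, so all sanitizing removals together cost at most $N/2$ inliers. This count refers to the sources and not to the vectors they report. One budget can therefore pay for all $T$ rounds, provided that a round with no removal costs nothing.

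There is a new difficulty. In \cite{CMY20}, a candidate that cannot be improved is put on the list, and its supporters are then discarded. Here such a candidate must survive the remaining rounds, so it needs a set of sources of its own.

\subsection{Our Approach}

\paragraph{Answer or Split:}
Each copy of the procedure owns a set $U$ of sources. It receives candidate answers from the estimator of \cite{CMY20}, which is run on all $n$ sources. If the candidates lie within $O(1/\sqrt\alpha)$ of each other, any of them is a good answer, and nothing is removed. Otherwise we project $U$ onto the line through two distant candidates. Either one candidate has too little support in $U$ and is deleted, or $U$ has $\Omega(N)$ points at each end of a long interval. In the second case we cut $U$ into two overlapping halfspaces, and give each to a new copy. At no point do we have to make the variance of $U$ small.

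\paragraph{Where to Cut:}
Suppose that $\gamma N$ sources lie beyond a slab of width $2R$, and that the target is on the near side of the middle of the slab. By Chebyshev's inequality, removing these sources costs at most $N/R^2$ inliers. So the removal is sanitizing when $R\approx1/\sqrt{\alpha\gamma}$. Over $\gamma=1,2,4,\dots$ these widths form a geometric series with sum $O(1/\sqrt\alpha)$. This is why no logarithm appears in the error.

The sources inside the slab go to both copies, and this duplication determines how many copies arise. We reduce it by using the finer ranks $\gamma_j\approx j^4$. The widths still sum to $O(1/\sqrt\alpha)$, while a cut at rank $\gamma$ duplicates only $O(\gamma^{3/4}N)$ sources. As in the recursive division of a planar graph by separators \cite{Fre87}, sublinear overlaps increase the total size by only a constant factor. A copy needs $N/2$ sources to continue, so there are $O(1/\alpha)$ copies.

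\paragraph{Shortening the List:}
The sources that agree with a finished run are described by a packing linear program. Subtracting its solutions from a budget, as in the outer loop of \cite{CMY20}, leaves $\lfloor\frac1{(1-\eps)\alpha}\rfloor$ runs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mean estimation}

\begin{fact}[\cite{CMY20}; see also \cite{DKKLT21}]\label{fact:oneshot}
Suppose that some $\alpha n$ of the points $x_1,\dots,x_n\in\R^d$ have average second moment at most $s^2\,\Id$ about $\mu$. Given the points and $\alpha,s,\delta$, a randomized algorithm running in time $\tO(nd\,\poly(1/\alpha))$ returns $O(\log(2/\delta)/\alpha)$ vectors. With probability $1-\delta$, one of them is within $O(s/\sqrt\alpha)$ of $\mu$.
\end{fact}

The main corollary of \cite{CMY20} is phrased in terms of the empirical mean and covariance of the good points. Our hypothesis bounds that covariance by $s^2\,\Id$ and puts that mean within $s$ of $\mu$. Repetition gives failure probability $\delta$. On inputs that violate the hypothesis, we stop the algorithm at its time and size bounds.

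\begin{definition}
Let $q:(0,1]\to(0,\infty)$ be nonincreasing. A query has \emph{tails $(q,\beta_*)$} if for every unit vector $v$ and every $\beta\in[\beta_*,1]$,
\[
\big|\{i\in I:\ip{v}{x_i-\mu}>s\,q(\beta)\}\big|\le\beta N .
\]
We use the two profiles $q_2(\beta)=1/\sqrt\beta$ and $q_{\mathrm g}(\beta)=\sqrt{2\ln(4/\beta)}$. A query is \emph{tame} if it has tails $(q_2,\eps\alpha/16)$ and some set of at least $N/2$ inliers has average second moment at most $s^2\,\Id$ about $\mu$.
\end{definition}

By Chebyshev's inequality, a query that satisfies \eqref{eq:moment} is tame.

\subsection{Sampling}

\begin{fact}[{\cite[Proposition 1.1]{CSV17}}]\label{fact:csv}
Take $N\ge d$ independent samples from a distribution with mean $\mu$ and covariance at most $\sigma^2\,\Id$. With probability $1-e^{-N/64}$, some set of at least $N/2$ samples has average second moment at most $24\sigma^2\,\Id$ about $\mu$.
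\end{fact}

\begin{fact}[Relative Vapnik--Chervonenkis bound; see {\cite[Theorem 5.1]{BBL05}}]\label{fact:vc}
Let $P_N$ be the empirical distribution of $N\ge d$ independent samples from a distribution $P$ on $\R^d$. With probability $1-\delta$, every halfspace $A$ satisfies
$P_N(A)\le2P(A)+O\big((d\ln(eN/d)+\ln(1/\delta))/N\big)$.
\end{fact}

The following consequence is proved in Appendix~\ref{sec:support}.

\begin{lemma}[Random Queries Are Tame]\label{lem:sample}
Fix a family of $Q$ queries in advance. Suppose that in each of them the inlier vectors are i.i.d., with mean equal to the target and covariance at most $(s/5)^2\,\Id$. If $N\ge\frac{C}{\eps\alpha}\big(d\ln\frac1{\eps\alpha}+\ln\frac Q\delta\big)$ for a large constant $C$, then with probability $1-\delta$ all the queries are tame.
\end{lemma}

\section{Algorithm for Adaptive List Decoding}\label{sec:alg}

We describe the algorithm for a general profile $q$. Set sizes are measured in units of $h=N/8$, so the whole dataset has size $K=8/\alpha$. The next definition lists the places where a set of size $M$ may be cut. The function $\Phi$ will bound the number of copies, and $\Psi$ will bound the loss of inliers.

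\begin{definition}[Ladder]
A \emph{ladder} consists of increasing functions $\Phi:[1,K]\to[1,\infty)$ and $\Psi:[1,K]\to[0,\frac12]$ and, for each $M\in[4,K]$, numbers $1=\gamma_0<\gamma_1<\dots<\gamma_J=M/2$ such that
\begin{equation}\label{eq:ladder}
\Phi(M-\gamma_j)+\Phi(\gamma_{j+1})\le\Phi(M)\qquad\text{for all }j<J .
\end{equation}
Put $\beta_j=\Psi(M)-\Psi(M-\gamma_j)$. The \emph{size} of the ladder is $\Phi(K)$. Its \emph{width} is $W=\sup_M\sum_{j<J}2q(\beta_j)$, and its \emph{floor} is $\inf_{M}\min_{j<J}\beta_j$.
\end{definition}

\begin{lemma}[Two Ladders]\label{lem:ladders}
There are explicit ladders with the following parameters.
\begin{enumerate}
\item[(a)] For $q_2$: size at most $16/\alpha$, width at most $264/\sqrt\alpha$, and floor $\alpha/16$.
\item[(b)] For $q_{\mathrm g}$: size $64/\alpha^2$, width $O(\sqrt{\ln K})$, and floor at least $\alpha/(16\ln K)$.
\end{enumerate}
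\end{lemma}

We defer this calculation to Appendix~\ref{sec:support}. Now fix a ladder, a number $\eps\in(0,\frac12]$, and a number $\beta_*>0$ that is at most the floor and at most $\eps\alpha/4$. Suppose that a subroutine attaches a finite set $\cC$ of candidates to each query, and fix $\rho>0$. We call a query \emph{regular} if it has tails $(q,\beta_*)$ and some candidate is within $\rho s$ of its target. Define
\[
r_0=\rho+q(\tfrac14),\qquad D=2W+2r_0,\qquad \Delta_1=D+\rho,\qquad \Delta_2=\Delta_1+2\rho+2q(\tfrac{\eps\alpha}4).
\]
Our goal in this section is the following deterministic statement.

\begin{theorem}\label{thm:general}
Suppose that, during Algorithm~\ref{alg:split}, every query issued after a $\Delta_2$-accurate history is regular. Then:
\begin{enumerate}
\item Algorithm~\ref{alg:split} has at most $\Phi(K)$ threads, and at all times some active or finished thread has a $\Delta_1$-accurate history.
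\item Algorithm~\ref{alg:prune} selects at most $\lfloor\frac1{(1-\eps)\alpha}\rfloor$ finished runs, one of which is $\Delta_2$-accurate.
\end{enumerate}
\end{theorem}

\paragraph{Algorithm Description.}
A \emph{thread} is a copy of the procedure, together with a set $U\subseteq[n]$ and the surviving candidates for its current query. We start with one thread, whose set is $[n]$. When discussing a single query, we rescale so that $s=1$.

Let $|U|=Mh$ with $M\ge4$. For a unit vector $v$ and $\gamma\in[1,M/2]$, let $z_v(\gamma)$ be the $(\lfloor\gamma h\rfloor+1)$-th largest of the numbers $\ip{v}{x_i}$ with $i\in U$. Then
\begin{equation}\label{eq:rank}
\big|\{i\in U:\ip{v}{x_i}>z_v(\gamma)\}\big|\ \le\ \gamma h\ <\ \big|\{i\in U:\ip{v}{x_i}\ge z_v(\gamma)\}\big| .
\end{equation}
A \emph{gap} is a pair $(v,j)$ with $j<J$ and $z_v(\gamma_j)-z_v(\gamma_{j+1})>2q(\beta_j)$. Its two \emph{sides} are the sets
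\[
U^-=\{i\in U:\ip{v}{x_i}<z_v(\gamma_j)\},\qquad U^+=\{i\in U:\ip{v}{x_i}>z_v(\gamma_{j+1})\},
\]
which may overlap. By \eqref{eq:rank} and $\gamma_j<\gamma_{j+1}\le M/2$,
\begin{equation}\label{eq:sides}
|U^-|/h\le M-\gamma_j,\qquad |U^+|/h\le\gamma_{j+1}\le M-\gamma_j .
\end{equation}

\begin{algo}[\textsf{AnswerOrSplit}]\label{alg:split}
Each active thread repeatedly performs the first step below that applies.
\begin{enumerate}
\item If $|U|<N/2$ or $\cC=\emptyset$, the thread is \emph{discarded}.
\item Take any $a\in\cC$. If all of $\cC$ is within distance $D$ of $a$, answer $a$. The thread keeps $U$ and moves to its next query, with the full candidate set of that query. If the procedure halts, the thread is \emph{finished}.
\item Take $b\in\cC$ with $\|b-a\|>D$, and let $v=(b-a)/\|b-a\|$. If $\ip vb>z_v(1)+r_0$, delete $b$ from $\cC$. Otherwise, if $\ip{-v}a>z_{-v}(1)+r_0$, delete $a$.
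\item If neither candidate was deleted, find a gap $(v,j)$ or $(-v,j)$. Replace the thread by two threads with sets $U^-$ and $U^+$. Both inherit its history, its query and its candidates.
\end{enumerate}
\end{algo}

For the second algorithm, let $\beta'=\eps\alpha/4$ and $\lambda=q(\beta')$. Consider a round $t$ of a finished run, with answer $\nu$. For each candidate $c\ne\nu$ in the full candidate set of that round, let
\[
v_c=\frac{c-\nu}{\|c-\nu\|},\qquad B_{t,c}=\{i\in[n]:\ip{v_c}{x_i-\nu}>\Delta_1+\lambda\}.
\]
Given budgets $p\in[0,1]^n$, a \emph{support} for the run is a vector $u\in\R^n$ with
\[
0\le u\le p,\qquad u([n])\ge(1-\eps)N,\qquad u(B_{t,c})\le\beta'N\quad\text{for all }t,c .
\]
Finding a support is a packing linear program.

\begin{algo}[\textsf{PruneList}]\label{alg:prune}
Set $p_i=1$ for all $i$. While some finished run has a support $u$, select that run and replace $p$ by $p-u$.
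\end{algo}

The analysis consists of four lemmas. The first two hold for arbitrary data, and the last two use the hypothesis of Theorem~\ref{thm:general}.

\begin{lemma}[Failure to Answer Implies a Gap]\label{lem:gap}
Whenever step 4 is reached, the required gap exists.
\end{lemma}

\begin{lemma}[Few Threads]\label{lem:count}
The number of active, finished and discarded threads never exceeds $\Phi(K)$.
\end{lemma}

\begin{lemma}[Splitting Sanitizes]\label{lem:clean}
At all times some active or finished thread has a $\Delta_1$-accurate history.
\end{lemma}

\begin{lemma}[Supports of Inaccurate Runs Avoid the Inliers]\label{lem:support}
If $u$ is a support for a run that is not $\Delta_2$-accurate, then $u(I)\le\eps\alpha N/2$. A $\Delta_1$-accurate run has a support whenever $p(I)\ge(1-\eps)N$.
\end{lemma}

We first deduce the two theorems from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
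Algorithm~\ref{alg:split} is well defined by Lemma~\ref{lem:gap}. Each step discards a thread, answers a query, deletes a candidate or adds a thread, so it terminates by Lemma~\ref{lem:count}. Lemmas~\ref{lem:count} and~\ref{lem:clean} give the first claim. In particular, some finished run is $\Delta_1$-accurate.

Each iteration of Algorithm~\ref{alg:prune} spends at least $(1-\eps)N$ of a total budget of $n$. So there are at most $\lfloor\frac1{(1-\eps)\alpha}\rfloor\le2/\alpha$ iterations. Suppose that no selected run is $\Delta_2$-accurate. By Lemma~\ref{lem:support}, at the end $p(I)\ge N-\frac2\alpha\cdot\frac{\eps\alpha N}2=(1-\eps)N$. The $\Delta_1$-accurate run then still has a support, which contradicts termination.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
We prove the theorem with \eqref{eq:moment} weakened to tameness, and we will use it in this form. Take $q=q_2$, ladder (a), and $\beta_*=\eps\alpha/16$. In a tame query, some set of exactly $\lceil N/2\rceil$ inliers has average second moment at most $2s^2\,\Id$ about $\mu$. So Fact~\ref{fact:oneshot}, applied to all $n$ vectors, supplies candidates with $\rho=O(1/\sqrt\alpha)$.

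There are at most $16T/\alpha$ calls to this subroutine. Give each one fresh randomness and failure probability $\alpha\delta/(16T)$. With probability $1-\delta$, every tame query that is issued is then regular. We have $\Delta_1=O(1/\sqrt\alpha)$ and, for large $C_0$, $\Delta_2\le C_0/\sqrt{\eps\alpha}$. Hence Theorem~\ref{thm:general} applies.

A step of Algorithm~\ref{alg:split} computes $O(n+|\cC|)$ inner products and sorts $n$ numbers. A round takes $O((1+|\cC|)/\alpha)$ steps over all threads, which gives the stated time per round. Algorithm~\ref{alg:prune} solves $O(1/\alpha^2)$ linear programs of polynomial size.
\end{proof}

\subsection{Analysis I: Splitting Threads}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Since neither candidate was deleted,
\[
z_v(1)+z_{-v}(1)\ge\ip v{b-a}-2r_0>D-2r_0=2W .
\]
By \eqref{eq:rank}, more than half of $U$ has $\ip v{x_i}\ge z_v(M/2)$, and more than half has $\ip{-v}{x_i}\ge z_{-v}(M/2)$. Some source satisfies both inequalities, so $z_v(M/2)+z_{-v}(M/2)\le0$. Therefore $z_{v'}(1)-z_{v'}(M/2)>W$ for some $v'\in\{v,-v\}$. This gives
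\[
\sum_{j<J}\big(z_{v'}(\gamma_j)-z_{v'}(\gamma_{j+1})\big)>W\ge\sum_{j<J}2q(\beta_j),
\]
and so some $(v',j)$ is a gap.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Give a thread the potential $\Phi(\max\{1,|U|/h\})$, which is at least $1$. The total potential starts at $\Phi(K)$ and changes only at a split. Both $M-\gamma_j$ and $\gamma_{j+1}$ are at least $1$. So by \eqref{eq:sides}, the two new potentials are at most $\Phi(M-\gamma_j)$ and $\Phi(\gamma_{j+1})$. By \eqref{eq:ladder} the total does not increase.
\end{proof}

\subsection{Analysis II: Keeping the Inliers}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
Call an active or finished thread \emph{clean} if:
\begin{enumerate}
\item[(i)] its history is $\Delta_1$-accurate;
\item[(ii)] $|U|\ge N/2$ and $|I\setminus U|\le N\big(\Psi(K)-\Psi(|U|/h)\big)$;
\item[(iii)] if it is active, then some surviving candidate $c^*$ is within $\rho$ of the current target $\mu$.
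\end{enumerate}
By (i), the current query of a clean thread is regular. By (ii) and $0\le\Psi\le\frac12$, we have $|U\cap I|\ge N/2$. The initial thread is clean. We show that every step of a clean thread leaves a clean thread. Step 1 does not apply to it.

\emph{Step 2.} The answer satisfies $\|a-\mu\|\le\|a-c^*\|+\rho\le\Delta_1$, so (i) is preserved. The next query, if there is one, is therefore regular. This gives (iii), and $U$ is unchanged.

\emph{Step 3.} Let $v$ be any unit vector. At most $N/4$ inliers have $\ip{-v}{x_i-\mu}>q(\frac14)$. So at least $N/4>h$ members of $U$ have $\ip v{x_i}\ge\ip v\mu-q(\frac14)$. By \eqref{eq:rank}, $z_v(1)\ge\ip v\mu-q(\frac14)$. Hence $\ip v{c^*}\le z_v(1)+r_0$, and $c^*$ is not deleted.

\emph{Step 4.} Let $(v,j)$ be the gap, and let $\bar z$ be the midpoint of $z_v(\gamma_{j+1})$ and $z_v(\gamma_j)$. If $\ip v\mu\le\bar z$, put $U'=U^-$. Every $i\in U\setminus U'$ then has
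\[
\ip v{x_i-\mu}\ge z_v(\gamma_j)-\bar z>q(\beta_j).
\]
If $\ip v\mu>\bar z$, put $U'=U^+$. Every $i\in U\setminus U'$ then has
\[
\ip{-v}{x_i-\mu}\ge\bar z-z_v(\gamma_{j+1})>q(\beta_j).
\]
Since $\beta_j\ge\beta_*$, in both cases $U\setminus U'$ contains at most $\beta_jN$ inliers. Thus
\[
|I\setminus U'|\le N\big(\Psi(K)-\Psi(M)+\beta_j\big)=N\big(\Psi(K)-\Psi(M-\gamma_j)\big)\le N/2 .
\]
In particular $|U'|\ge N/2$. By \eqref{eq:sides} we have $\Psi(|U'|/h)\le\Psi(M-\gamma_j)$, so $U'$ satisfies (ii). The thread that receives $U'$ inherits (i) and (iii).
\end{proof}

\subsection{Analysis III: Pruning the List}

\begin{proof}[Proof of Lemma~\ref{lem:support}]
Suppose the run is not $\Delta_2$-accurate, and let $t$ be its first round with $\|\nu-\mu\|>\Delta_2$. The earlier history is $\Delta_2$-accurate, so this query is regular. Let $c$ be a candidate within $\rho$ of $\mu$. Then $c\ne\nu$, and
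\[
\ip{v_c}{\mu-\nu}\ge\|c-\nu\|-\rho\ge\|\mu-\nu\|-2\rho>\Delta_1+2\lambda .
\]
Every $i\notin B_{t,c}$ therefore has $\ip{-v_c}{x_i-\mu}>\lambda$. At most $\beta'N$ inliers have this property. Since $u_i\le1$, we get $u(I)\le u(B_{t,c})+\beta'N\le2\beta'N=\eps\alpha N/2$.

Now suppose the run is $\Delta_1$-accurate, so that all its queries are regular. In every round, each $i\in B_{t,c}$ has $\ip{v_c}{x_i-\mu}>\lambda$. Hence $|I\cap B_{t,c}|\le\beta'N$. The vector that equals $p$ on $I$ and $0$ elsewhere is then a support, provided that $p(I)\ge(1-\eps)N$.
\end{proof}

\section{Stochastic Optimization}\label{sec:opt}

It remains to apply Theorem~\ref{thm:adaptive} to standard methods that tolerate inexact gradients. To \emph{query the point $w$} means to issue the query with $x_i=\nabla f_i(w)$, target $\nabla F(w)$ and scale $s=5S$. In an accurate run, every answer is within
\[
\eta=5C_0S/\sqrt{\eps\alpha}
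\]
of the true gradient.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $G'=G+\eta$. In the convex case put $\kappa=0$, $R=2r$ and $T=\lceil(G'/\eta)^2\rceil$. In the strongly convex case put $R=2G/\kappa$ and $T=\lceil(G'/\eta)^4\rceil$. In both cases $\cH$ has diameter at most $R$. For the second case, this follows from
\[
\kappa\|w-w'\|^2\le\ip{\nabla F(w)-\nabla F(w')}{w-w'}\le2G\|w-w'\|.
\]
For $w\in\cH$, define $\pi(w)$ by rounding each coordinate to the nearest multiple of $R/\sqrt{dT}$ and then projecting onto $\cH$. Then $\|\pi(w)-w\|\le R/\sqrt T$, and $\pi$ takes at most $(\sqrt{dT}+2)^d$ values.

The procedure starts at a fixed $w_1\in\cH$. In round $t$ it queries $y_t=\pi(w_t)$ and receives $\nu_t$. It lets $w_{t+1}$ be the projection of $w_t-\theta\nu_t$ onto $\cH$, where $\theta=R/(G'\sqrt T)$. It outputs $\hat w=\frac1T\sum_{t\le T}y_t$.

Under \eqref{eq:S}, all queries are tame. Under the i.i.d.\ hypothesis, they are all tame with probability $1-\delta/2$, by Lemma~\ref{lem:sample} applied to the range of $\pi$. By Theorem~\ref{thm:adaptive} with failure probability $\delta/2$, it suffices to analyze an accurate run.

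In such a run $\|\nu_t\|\le G'$, and hence
\[
\|w_{t+1}-w^*\|^2\le\|w_t-w^*\|^2-2\theta\ip{\nu_t}{w_t-w^*}+\theta^2G'^2 .
\]
Summing over $t$, as in \cite{Zin03}, gives $\sum_t\ip{\nu_t}{w_t-w^*}\le RG'\sqrt T$. Replacing each $w_t$ by $y_t$ adds at most $RG'\sqrt T$. Moreover,
\[
F(y_t)-F(w^*)\le\ip{\nu_t}{y_t-w^*}+\eta\|y_t-w^*\|-\frac\kappa2\|y_t-w^*\|^2 .
\]
Averaging and using convexity, we obtain
\[
F(\hat w)-F(w^*)\le\frac{2RG'}{\sqrt T}+\max_{0\le a\le R}\Big(\eta a-\frac\kappa2a^2\Big).
\]
In the convex case this is at most $3R\eta=6r\eta$. In the strongly convex case it is at most $4\eta^2/\kappa+\eta^2/(2\kappa)$. The left side is at least $\frac\kappa2\|\hat w-w^*\|^2$, so $\|\hat w-w^*\|\le3\eta/\kappa$.
\end{proof}

\begin{corollary}[Nonconvex Objectives]\label{cor:nonconvex}
Let $F:\R^d\to\R$ have a $\Lambda$-Lipschitz gradient and satisfy $F(0)-\inf F\le F_0$, for known $\Lambda$ and $F_0$. Assume that \eqref{eq:S} holds on $\R^d$. In $O(1+\eps\alpha\Lambda F_0/S^2)$ rounds we can find at most $\lfloor\frac1{(1-\eps)\alpha}\rfloor$ points, one of which has $\|\nabla F\|\le O(S/\sqrt{\eps\alpha})$ with probability $1-\delta$.
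\end{corollary}

\begin{proof}
Start at $w_1=0$, and query $w_t$ in round $t$. If $\|\nu_t\|\le4\eta$, output $w_t$. Otherwise set $w_{t+1}=w_t-\nu_t/\Lambda$. Stop in any case after $T=\lfloor\Lambda F_0/(4\eta^2)\rfloor+1$ rounds.

In an accurate run, whenever a step is taken we have $\ip{\nabla F(w_t)}{\nu_t}\ge\frac34\|\nu_t\|^2$. The step therefore decreases $F$ by at least $\|\nu_t\|^2/(4\Lambda)>4\eta^2/\Lambda$. There cannot be $T$ such steps. So the run outputs a point with $\|\nabla F(w_t)\|\le5\eta$, and Theorem~\ref{thm:adaptive} completes the proof.
\end{proof}

\begin{corollary}[One Verified Sample]\label{cor:verified}
In the i.i.d.\ setting of Theorem~\ref{thm:convex} with $\eps=\frac12$, suppose that the losses are convex with mean $F$, and condition on the success of the algorithm. Let $f$ be one further independent genuine loss, and let $\tilde w$ minimize $f$ over the list. Then $\E F(\tilde w)-F(w^*)\le O(Sr/\sqrt\alpha)$.
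\end{corollary}

\begin{proof}
For $w$ in the list, put
\[
Z_w=(f-F)(w)-(f-F)(\hat w)=\int_0^1\ip{(\nabla f-\nabla F)(\hat w+a(w-\hat w))}{w-\hat w}\,da .
\]
By Jensen's inequality, $\E Z_w^2\le4S^2r^2$. Since $f(\tilde w)\le f(\hat w)$, we have $F(\tilde w)-F(\hat w)\le(\sum_wZ_w^2)^{1/2}$. The list has at most $2/\alpha$ points, so the right side has expectation at most $2Sr\sqrt{2/\alpha}$.
\end{proof}

\section{Learning from Untrusted Batches}\label{sec:batch}

\paragraph{Problem setup.}
Each source supplies a batch of $m$ samples. The $N$ inlier batches consist of independent samples from an unknown distribution $P$. An adversary sees them and chooses the other batches.

\subsection{Statistical queries}

A statistical query algorithm of tolerance $\tau\in(0,1]$ adaptively submits functions $\phi$ with values in $[-1,1]$ \cite{Kea98}. A run is \emph{valid} if every answer is within $\tau$ of $\E_P\phi$. If the algorithm is randomized, we fix its coins in advance.

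\begin{theorem}\label{thm:sq}
Consider a statistical query algorithm that makes $T$ queries of tolerance $\tau$. Suppose that $m\ge C\ln(2/\alpha)/\tau^2$ for a large constant $C$, and that $N\ge\tO(T/\alpha)$. With polynomial overhead we can compute at most $2/\alpha$ runs, one of which is valid with probability $1-\delta$.
\end{theorem}

\begin{proof}
By discarding samples, assume $m=\lceil C\ln(2/\alpha)/\tau^2\rceil$. For a query $\phi$, let $x_i\in\R$ be the average of $\phi$ over batch $i$. Let $\mu=\E_P\phi$ and $s=1/\sqrt m$. The candidates are the multiples of $s$ in $[-1,1]$, so we can take $\rho=1$. We use $q_{\mathrm g}$, ladder (b), $\eps=\frac12$ and $\beta_*=\alpha/(16\ln K)$. Then $\Delta_2=O(\sqrt{\ln K})$, so $\Delta_2s\le\tau$ for large $C$. By Theorem~\ref{thm:general}, it remains to check the tails.

Every answer is a candidate, so all queries come from a fixed family of size at most $T(2\sqrt m+1)^T$. Fix one query, a sign, and a power of two $\beta\in[\beta_*/2,1]$. By Hoeffding's inequality, an inlier has $\pm(x_i-\mu)>s\sqrt{2\ln(2/\beta)}$ with probability at most $\beta/2$. By the Chernoff bound, more than $\beta N$ inliers do so with probability at most $e^{-\beta N/6}$.

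A union bound excludes all these events, except with probability $\delta$, once $N\ge C'\big(T\ln(2\sqrt m+1)+\ln\frac1{\alpha\delta}\big)/\beta_*$. Rounding an arbitrary $\beta\in[\beta_*,1]$ down to a power of two now shows that every query has tails $(q_{\mathrm g},\beta_*)$.
\end{proof}

\subsection{Linear regression}

Here a genuine sample is a pair $(x,y)$ with $y=\ip{w^*}x+\xi$. The noise $\xi$ is independent of $x$, with mean zero and variance at most $\sigma^2$. The matrix $\Sigma=\E xx^\top$ satisfies $\Id/\chi\preceq\Sigma\preceq\Id$, and $\E\ip vx^4\le c_4$ for all unit vectors $v$. We are given $\sigma>0$, $\chi$, $c_4$ and a bound $r\ge\|w^*\|$. The bound $r$ enters only through logarithms.

\begin{theorem}\label{thm:regression}
Suppose that $m\ge Cc_4\chi^2/\alpha$ for a large constant $C$, and that $N\ge\tO(d/\alpha)$. In polynomial time we can find at most $2/\alpha$ vectors, one of which is within $O(\chi\sigma/\sqrt{\alpha m})$ of $w^*$ with probability $1-\delta$.
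\end{theorem}

For comparison, take $\chi$ and $c_4$ constant. The algorithm of \cite{DJKS23} needs no bound $r$. It uses $\tO(d/\alpha^2)$ genuine batches of size $\Theta(\log^2(2/\alpha)/\alpha)$, outputs $4/\alpha^2$ vectors, and has an extra factor of $\log(2/\alpha)$ in its error.

\begin{proof}
Take $\eps=\frac12$ and $\Delta=C_0\sqrt{2/\alpha}$. For large $C$ we have $m\ge1600c_4\chi^2\Delta^2$. Let $r_t=(1-\frac1{2\chi})^tr$ and $w_0=0$. The procedure outputs the first $w_t$ with $r_t\le40\chi\Delta\sigma/\sqrt m$.

Until then, it queries the batch averages of $(\ip{w_t}x-y)x$, with target $\Sigma(w_t-w^*)$ and scale $s_t=5(\sqrt{c_4}\,r_t+\sigma)/\sqrt m$. It obtains $w_{t+1}$ by rounding each coordinate of $w_t-\nu_t$ to the nearest multiple of $r_t/(2\chi\sqrt d)$.

In every round $\Delta s_t\le r_t/(4\chi)$. So along a $\Delta$-accurate history, induction gives
\[
\|w_{t+1}-w^*\|\le\|(\Id-\Sigma)(w_t-w^*)\|+\frac{r_t}{4\chi}+\frac{r_t}{4\chi}\le r_{t+1}.
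\]
Hence, after an accurate history, $w_t$ lies in a fixed set of at most $(4\chi\sqrt d+1)^d$ points within $r_t$ of $w^*$. At such a point, Cauchy--Schwarz gives, for every unit vector $v$,
\[
\E\big[(\ip{w_t}x-y)^2\ip vx^2\big]\le c_4r_t^2+\sigma^2 .
\]
So a batch average has covariance at most $(s_t/5)^2\,\Id$. By Lemma~\ref{lem:sample}, all these queries are tame with probability $1-\delta/2$, and Theorem~\ref{thm:adaptive} applies.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Part (a) below is the mean estimation bound of \cite{DKS18}, transferred to optimization. We include a short proof.

\begin{theorem}\label{thm:lower}
Consider an algorithm for instances that satisfy \eqref{eq:S}. Say that it \emph{achieves $D$} if its list contains a point of excess risk at most $Dr/4$ (convex case), a point within $D/(2\kappa)$ of $w^*$ (strongly convex case, with $r\ge D/\kappa$), or a point with $\|\nabla F\|\le D/2$ (smooth case). In each of the three cases the following hold.
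\begin{enumerate}
\item[(a)] Let $1/\alpha\ge2$ be an integer and $D=S(1-\alpha)/\sqrt\alpha$. On some instance in dimension $d$, a list of size $L$ achieves $D$ with probability at most $L/d$.
\item[(b)] Let $d\ge4$ and $N\ge d-1$ be integers. Put $\eps=\frac{d-1}{4N}$, $\alpha=\frac1{(1-2\eps)d}$ and $D=S\sqrt N\ge S/\sqrt{8\eps\alpha}$. On some instance, a list of size $\lfloor\frac1{(1-\eps)\alpha}\rfloor$ fails to achieve $D$ with probability at least $\alpha/2$.
\end{enumerate}
\end{theorem}

The parameters in (b) come within constant factors of every pair $(\alpha,\eps)$.

\begin{proof}
In both parts we construct vectors $x_1,\dots,x_n$ and sets $I_1,\dots,I_d$ of size $\alpha n$, such that $I_j$ has average second moment at most $S^2\,\Id$ about $De_j$. Let $\cH$ be the ball of radius $r$, or all of $\R^d$ in the smooth case. Put
\[
f_i(w)=\frac\kappa2\|w\|^2-\ip{x_i}w,\qquad F_j(w)=\frac\kappa2\|w\|^2-Dw_j ,
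\]
with $\kappa=0$ in the convex case and $\kappa>0$ otherwise. The same input then satisfies \eqref{eq:S} for each pair $(I_j,F_j)$.

A point can achieve $D$ for at most one $j$. In the convex case it would need $w_j\ge3r/4$. In the other two cases it would need $\|\kappa w-De_j\|\le D/2$. So for some $j$, a list of size $L$ succeeds with probability at most $L/d$.

For (a), index the sources by $a\in\{1,\dots,1/\alpha\}^d$, and let $I_j=\{a:a_j=1\}$. Let the $j$-th coordinate of $x_a$ be $\frac S{\sqrt\alpha}(\mathbf 1[a_j=1]-\alpha)$. On $I_j$, the $j$-th coordinate equals $D$. The other coordinates are independent and centered, with variance $S^2(1-\alpha)$.

For (b), take $d$ sets of size $N$ in which every two sets share exactly one source and no source lies in three sets. Their union has $n=dN-\binom d2=(1-2\eps)dN$ sources, so $N=\alpha n$. Put $x_i=D\sum_{j:\,i\in I_j}e_j$. The average second moment of $I_j$ about $De_j$ is $\frac{D^2}N\sum_{l\ne j}e_le_l^\top\preceq S^2\,\Id$. Since $\frac1{(1-\eps)\alpha}<d$, the list has at most $d-1$ points, and it fails with probability at least $1/d\ge\alpha/2$. Finally, $N=\frac{d-1}{4\eps}\ge\frac1{8\eps\alpha}$.
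\end{proof}

\begin{theorem}\label{thm:sqlower}
Let $c\ge1$, $\alpha\le\frac1{16}$, $\tau\le\frac13$ and $m\le\ln(1/\alpha)/(72c\tau^2)$. There is a statistical query algorithm for which no method, with any number of batches, outputs at most $\alpha^{-c}$ runs that include a valid one with probability $2/3$ on every instance.
\end{theorem}

\begin{proof}
Let $L=\lceil4\alpha^{-c}\rceil$. Let $P_j$ be the product distribution on $\{\pm1\}^L$ whose $j$-th coordinate has mean $3\tau$ and whose other coordinates have mean $0$. The algorithm queries every coordinate. A run is valid for at most one $P_j$.

Let $\ell_j$ be the density of $P_j^{\otimes m}$ with respect to the uniform distribution, and let $k=4c$. Under the uniform distribution, $\E\ell_j^k\le\cosh(3k\tau)^m\le e^{9mk^2\tau^2/2}$. Therefore
\[
Z:=\E\max_j\ell_j\le L^{1/k}e^{9mk\tau^2/2}\le2\alpha^{-1/4}\cdot\alpha^{-1/4}\le\frac1{2\alpha}.
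\]
Draw all $n$ batches independently from the density $\max_j\ell_j/Z$. For each $j$, this is a mixture that gives weight $2\alpha$ to $P_j^{\otimes m}$. With probability at least $1/2$, at least $\alpha n$ batches come from that component, and conditioned on this the input is a legal instance for $P_j$. So for every $j$, the list contains a run valid for $P_j$ with probability at least $1/3$. Its expected size is then at least $L/3>\alpha^{-c}$, a contradiction.
\end{proof}

\begin{thebibliography}{DKKLT22}

\bibitem[BBL05]{BBL05} S.~Boucheron, O.~Bousquet, and G.~Lugosi. Theory of classification: a survey of some recent advances. \emph{ESAIM: Probability and Statistics}, 2005.

\bibitem[BBV08]{BBV08} M.-F.~Balcan, A.~Blum, and S.~Vempala. A discriminative framework for clustering via similarity functions. In \emph{STOC}, 2008.

\bibitem[Byz23]{Byz23} High dimensional distributed gradient descent with arbitrary number of Byzantine attackers. arXiv:2307.13352, 2023.

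\bibitem[CMY20]{CMY20} Y.~Cherapanamjeri, S.~Mohanty, and M.~Yau. List decodable mean estimation in nearly linear time. In \emph{FOCS}, 2020.

\bibitem[CSV17]{CSV17} M.~Charikar, J.~Steinhardt, and G.~Valiant. Learning from untrusted data. In \emph{STOC}, 2017. arXiv:1611.02315.

\bibitem[DJKS23]{DJKS23} A.~Das, A.~Jain, W.~Kong, and R.~Sen. Efficient list-decodable regression using batches. In \emph{ICML}, 2023. arXiv:2211.12743.

\bibitem[DKK+19]{Sever} I.~Diakonikolas, G.~Kamath, D.~Kane, J.~Li, J.~Steinhardt, and A.~Stewart. Sever: a robust meta-algorithm for stochastic optimization. In \emph{ICML}, 2019.

\bibitem[DKK20]{DKK20} I.~Diakonikolas, D.~Kane, and D.~Kongsgaard. List-decodable mean estimation via iterative multi-filtering. In \emph{NeurIPS}, 2020.

\bibitem[DKKLP25]{DKKLP25} I.~Diakonikolas, D.~Kane, S.~Karmalkar, S.~Liu, and T.~Pittas. Batch list-decodable linear regression via higher moments. arXiv:2503.09802, 2025.

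\bibitem[DKKLT21]{DKKLT21} I.~Diakonikolas, D.~Kane, D.~Kongsgaard, J.~Li, and K.~Tian. List-decodable mean estimation in nearly-PCA time. In \emph{NeurIPS}, 2021. arXiv:2011.09973.

\bibitem[DKKLT22]{DKKLT22} I.~Diakonikolas, D.~Kane, D.~Kongsgaard, J.~Li, and K.~Tian. Clustering mixture models in almost-linear time via list-decodable mean estimation. In \emph{STOC}, 2022.

\bibitem[DKPT23]{DKPT23} I.~Diakonikolas, S.~Karmalkar, J.~Park, and C.~Tzamos. First order stochastic optimization with oblivious noise. In \emph{NeurIPS}, 2023. arXiv:2408.02090.

\bibitem[DKS18]{DKS18} I.~Diakonikolas, D.~Kane, and A.~Stewart. List-decodable robust mean estimation and learning mixtures of spherical Gaussians. In \emph{STOC}, 2018. arXiv:1711.07211.

\bibitem[Fre87]{Fre87} G.~Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM Journal on Computing}, 1987.

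\bibitem[Kea98]{Kea98} M.~Kearns. Efficient noise-tolerant learning from statistical queries. \emph{Journal of the ACM}, 1998.

\bibitem[LSB+24]{LiD24} H.~Liu, L.~Shan, H.~Bao, R.~You, Y.~Yi, and J.~Lv. LiD-FL: towards list-decodable federated learning. arXiv:2408.04963, 2024.

\bibitem[PSBR20]{PSBR20} A.~Prasad, A.~Suggala, S.~Balakrishnan, and P.~Ravikumar. Robust estimation via robust gradient estimation. \emph{Journal of the Royal Statistical Society, Series B}, 2020.

\bibitem[Zin03]{Zin03} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.

\end{thebibliography}

\appendix

\section{Supporting Lemmas}\label{sec:support}

\begin{proof}[Proof of Lemma~\ref{lem:ladders}]
In both parts, $J$ is the first index with $\gamma_J=M/2$.

(a) Take
\[
\Phi(M)=2M-M^{3/4},\qquad\Psi(M)=\frac M{2K},\qquad\gamma_j=\min\Big\{\Big(1+\frac j{32}\Big)^4,\frac M2\Big\}.
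\]
The function $\Phi$ is increasing, with $\Phi(1)=1$ and $\Phi(K)\le16/\alpha$. Fix $j<J$, and write $\gamma=\gamma_j$ and $\bar\gamma=\gamma_{j+1}$. Their fourth roots differ by at most $1/32$, so
\[
\bar\gamma-\gamma\le4\bar\gamma^{3/4}\big(\bar\gamma^{1/4}-\gamma^{1/4}\big)\le\tfrac18\bar\gamma^{3/4}.
\]
By concavity and $M-\gamma\ge\gamma$,
\[
M^{3/4}-(M-\gamma)^{3/4}\le\tfrac34\gamma(M-\gamma)^{-1/4}\le\tfrac34\bar\gamma^{3/4}.
\]
Combining these bounds gives \eqref{eq:ladder}:
\[
\Phi(M-\gamma)+\Phi(\bar\gamma)-\Phi(M)=2(\bar\gamma-\gamma)+M^{3/4}-(M-\gamma)^{3/4}-\bar\gamma^{3/4}\le0 .
\]
Next, $\beta_j=\alpha\gamma_j/16$, so the floor is $\alpha/16$. The width is at most
\[
\frac8{\sqrt\alpha}\sum_{j\ge0}\Big(1+\frac j{32}\Big)^{-2}\le\frac{8(1+32)}{\sqrt\alpha}=\frac{264}{\sqrt\alpha}.
\]

(b) Let $\ell=\ln K$, and take
\[
\Phi(M)=M^2,\qquad\Psi(M)=\frac{\ln M}{2\ell},\qquad\gamma_j=\min\Big\{M^{1-2^{-j}},\frac M2\Big\}.
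\]
Then $J=\lceil\log_2\log_2M\rceil$. For $j<J$ we have $\gamma_{j+1}^2\le\gamma_jM$. Hence
\[
(M-\gamma_j)^2+\gamma_{j+1}^2\le M^2-\gamma_j(M-\gamma_j)\le M^2,
\]
which is \eqref{eq:ladder}. Also $\beta_j\ge\gamma_j/(2\ell M)=M^{-2^{-j}}/(2\ell)$, so the floor is at least $1/(2\ell K)=\alpha/(16\ell)$. The same bound gives $q_{\mathrm g}(\beta_j)\le\sqrt{2^{1-j}\ell}+\sqrt{2\ln(8\ell)}$. Summing over $j<J$, the width is $O\big(\sqrt\ell+\ln^{3/2}(8\ell)\big)=O(\sqrt\ell)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Fix one query, and let $\beta_*=\eps\alpha/16$. By Fact~\ref{fact:csv}, except with probability $\delta/(2Q)$, some set of at least $N/2$ inliers has average second moment at most $24(s/5)^2\,\Id\preceq s^2\,\Id$ about $\mu$.

Apply Fact~\ref{fact:vc} with failure probability $\delta/(2Q)$. For large $C$, its additive term is at most $\beta_*/2$. By Chebyshev's inequality, for every unit vector $v$ the halfspace $\{x:\ip v{x-\mu}>s/\sqrt\beta\}$ has probability at most $\beta/25$. For $\beta\ge\beta_*$, its empirical mass is therefore at most $2\beta/25+\beta_*/2\le\beta$. So the query is tame, and a union bound over the $Q$ queries completes the proof.
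\end{proof}

\end{document}
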